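\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\msP}{\mathscr P}
\newcommand{\msF}{\mathscr F}
\newcommand{\mfS}{\mathfrak S}
\newcommand{\DF}{\mathcal D}
\newcommand{\Cb}{\mathcal C_b}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bs}{\mathbf s}
\newcommand{\by}{\mathbf y}
\newcommand{\bfm}{\mathbf m}
\newcommand{\imu}{\mathrm i}
\newcommand{\diff}{\,\mathrm d}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Characteristic functionals of Dirichlet measures:\\ a short proof}
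\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dello Schiavo's theorem on the Dirichlet--Ferguson
measure: the cycle index expansion of its characteristic functional, its
martingale approximation, and its narrow continuity in the intensity. All three
statements are deduced from one identity for mixed moments, which only needs to
be checked on indicator functions. The proof uses neither tightness nor a
construction of the random measure, and it applies to every Polish space.
\end{abstract}

\section{Introduction and main results}

Let $X$ be a Polish space and let $\nu$ be a non-zero finite non-negative Borel
measure on $X$, of mass $\beta$. Ferguson~\cite{Fer} associated with $\nu$ a law
$\DF_\nu$ on the space $\msP(X)$ of Borel probability measures, the
\emph{Dirichlet--Ferguson measure}. Its marginal on a partition
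$(X_1,\dots,X_k)$ of $X$ is the Dirichlet distribution $D_\ba$ with
$\alpha_i=\nu X_i$.

\paragraph{Fourier analysis}
Write $\eta f$ for the integral of $f$ against $\eta$, $\langle\beta\rangle_n$
for the rising factorial, and $Z_n$ for the cycle index polynomial of the
symmetric group $\mfS_n$. We prove the following.

\begin{thm}[see Thm.~\ref{t:Main}]\label{t:Intro}
For every bounded Borel function $f\colon X\to\R$,
\[
\widehat{\DF_\nu}(f):=\int_{\msP(X)}e^{\imu\,\eta f}\diff\DF_\nu(\eta)
=\sum_{n=0}^\infty\frac{\imu^n}{\langle\beta\rangle_n}\,
Z_n(\nu f,\nu f^2,\dots,\nu f^n).
\]
Along any refining sequence of finite partitions generating the Borel sets, the
discretizations of $\eta f$ form a $\DF_\nu$-martingale. Their characteristic
functions are given by the marginals $\widehat{D_{\ba_h}}$ and converge to that
of $\eta f$. Finally, $\nu\mapsto\DF_\nu$ is narrowly continuous.
\end{thm}

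For $X$ locally compact and $f$ continuous with compact support, this is the main
theorem of Dello Schiavo~\cite[Thms.~1.1 and~3.10]{DS}. (The Lie-algebraic
results in the second part of that paper are not considered here.) In~\cite{DS}
the moments of $D_\ba$ are identified by two inductions and the Chu--Vandermonde
identity. Continuity is proved for compact $X$ by Prokhorov's theorem and an
infinite-dimensional L\'evy continuity theorem. It is then transferred to locally
compact $X$ by the Alexandrov compactification and a mapping theorem
for~$\DF_\nu$.

\paragraph{Other approaches}
Shorter arguments are available once some structure theory of $\DF_\nu$ is
granted. The moments can be extracted from the Markov--Krein identity, which
follows from the gamma process representation~\cite{VYT}, by comparison with the
generating function of the $Z_n$. They can be computed recursively from the
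stick-breaking equation~\cite{LetPic} or from a Mecke-type identity~\cite{DL}.
They can also be read off the P\'olya urn, which rests on the form of the
posterior distributions~\cite{BM,LasPic}. For continuity
see~\cite[Ch.~4]{GV}. The shortest argument for it known to us couples the atoms
and weights in Sethuraman's series~\cite{Set}, by Skorokhod's representation
theorem or by optimal transport; cf.~\cite{GLMP,Ngu}.

\paragraph{The present proof}
We use none of these results, and no generating function or recurrence for $Z_n$.
The only facts needed about Dirichlet measures are their definition and the
normalizing constant of $D_\ba$. The remaining tools are Weierstrass
approximation, dominated convergence and, for the martingale statement,
martingale convergence.

The saving comes from computing the integral of $\eta f_1\cdots\eta f_n$ in place
of that of $(\eta f)^n$. The former is multilinear, so it is enough to evaluate it
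on indicators of the cells of a partition, where it is a product of rising
factorials (Prop.~\ref{p:Mom}). Each assertion of the theorem then corresponds to
a choice of the $f_j$. Equal functions give the series. One centered function
together with indicators gives the martingale. Continuous functions give
continuity, through one elementary lemma applied first on $X$ and then
on~$\msP(X)$.

Both ingredients are known as statements; our contribution is the reduction of the
whole theorem to them, with direct proofs. Sums over color-respecting permutations
were used for the mixed moments by Kerov and Tsilevich~\cite[Prop.~7.4]{KT} when
$\beta=1$, and this is the earlier work closest to Proposition~\ref{p:Mom}.
Equivalent formulas for general $\beta$ appear in~\cite[(4.20)]{EK},
\cite[Lem.~5.2]{Feng} and~\cite{DQ}. Lemma~\ref{l:Conv} is a version of a
criterion going back to Le~Cam~\cite{LeCam}, see also~\cite{BK,LR}, and we prove it
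by the classical Baire--Hausdorff inf-convolution. The passage of determining
families from $X$ to $\msP(X)$ is found for instance in~\cite{BPSZ}.

\paragraph{Plan of the work}
Definitions are recalled in~\S\ref{s:Prelim}. The theorem is proved
in~\S\ref{s:Proof}, where the same argument also gives the limits
$\beta\to0,\infty$. The convergence lemma is proved in the Appendix.

\section{Definitions and preliminaries}\label{s:Prelim}

\paragraph{Notation}
Set $[n]:=\{1,\dots,n\}$ and $\langle a\rangle_n:=a(a+1)\cdots(a+n-1)$, with
$\langle a\rangle_0:=1$. For a topological space $Y$, let $\Cb(Y)$ be the space of
bounded continuous real functions, with uniform norm $\|\cdot\|$. The
\emph{narrow topology} on finite Borel measures on $Y$ is generated by the maps
$\mu\mapsto\mu u$ with $u\in\Cb(Y)$. We call a sequence $(g_j)_j$ in $\Cb(Y)$
\emph{determining} if, for all points $y,y_1,y_2,\dots$ of $Y$,
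\[
\lim_m g_j(y_m)=g_j(y)\ \text{ for every } j
\qquad\Longrightarrow\qquad y_m\to y .
\]

\subsection{Combinatorial preliminaries}
For $\pi\in\mfS_n$ we write $c\in\pi$ if $c\subseteq[n]$ is a cycle of $\pi$, fixed
points included, and $\#\pi$ for the number of cycles. By definition,
\begin{equation}\label{eq:Z}
Z_n(t_1,\dots,t_n):=\frac1{n!}\sum_{\pi\in\mfS_n}\prod_{c\in\pi}t_{\#c},
\qquad Z_0:=1 .
\end{equation}
A permutation of $[m+1]$ arises in a unique way from one of $[m]$, either by adding
$m+1$ as a new cycle or by inserting it after one of the other $m$ elements. Hence
\begin{equation}\label{eq:Cycles}
\sum_{\pi\in\mfS_m}a^{\#\pi}=\langle a\rangle_m .
\end{equation}

\subsection{The Dirichlet distribution}
For $\ba\in(0,\infty)^k$, the \emph{Dirichlet distribution} $D_\ba$ is the
probability measure on the simplex
$\Delta^{k-1}:=\{\by\in[0,1]^k:\sum_iy_i=1\}$ given by
\[
\frac1{\mathrm B(\ba)}\prod_{i=1}^k y_i^{\alpha_i-1}\diff y_1\cdots\diff y_{k-1},
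\qquad
\mathrm B(\ba):=\frac{\prod_i\Gamma(\alpha_i)}{\Gamma(\sum_i\alpha_i)} .
\]
We set $\widehat{D_\ba}(\bs):=\int e^{\imu\,\bs\cdot\by}\diff D_\ba(\by)$. The
integral of a monomial with exponents $\bfm$ is
$\mathrm B(\ba+\bfm)/\mathrm B(\ba)$, that is,
\begin{equation}\label{eq:Dir}
\langle\beta\rangle_n\int\prod_{i=1}^k y_i^{m_i}\diff D_\ba(\by)
=\prod_{i=1}^k\langle\alpha_i\rangle_{m_i},
\qquad \beta=\sum_i\alpha_i,\quad n=\sum_i m_i .
\end{equation}
As in~\cite{Fer}, some but not all of the $\alpha_i$ may be zero. The corresponding
coordinates then vanish almost surely, and the others are Dirichlet distributed.
Formula~\eqref{eq:Dir} remains true, since both sides are zero if $\alpha_i=0<m_i$
for some $i$.

\subsection{The Dirichlet--Ferguson measure}
We endow $\msP(X)$ with the narrow topology and its Borel $\sigma$-algebra. (For
locally compact $X$, the narrow and vague topologies agree on $\msP(X)$.) For
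bounded Borel $f$, the function $f^*\colon\eta\mapsto\eta f$ is bounded and Borel on
$\msP(X)$. A \emph{partition} $\bX=(X_1,\dots,X_k)$ of $X$ always consists of
finitely many Borel sets, its \emph{cells}, and
$\ev^{\bX}\eta:=(\eta X_1,\dots,\eta X_k)$.

\begin{defs}[Ferguson~\cite{Fer}]
The measure $\DF_\nu$ is the probability measure on $\msP(X)$ under which, for every
partition $\bX$, the vector $\ev^{\bX}$ has law $D_\ba$ with $\ba=\ev^{\bX}\nu$.
\end{defs}

Throughout, $\beta:=\nu X>0$ and $\sigma:=\nu/\beta$.

\section{Proof of Theorem~\ref{t:Intro} and accessory results}\label{s:Proof}

\subsection{The moment identity}

\begin{prop}[Mixed moments]\label{p:Mom}
For all bounded Borel functions $f_1,\dots,f_n\colon X\to\R$,
\begin{equation}\label{eq:Mom}
\langle\beta\rangle_n\int f_1^*\cdots f_n^*\diff\DF_\nu
=\sum_{\pi\in\mfS_n}\ \prod_{c\in\pi}\nu\Big(\prod_{j\in c}f_j\Big).
\end{equation}
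\end{prop}

\begin{proof}
Both sides are multilinear and continuous for the uniform norm. Simple functions are
uniformly dense, and finitely many of them are constant on the cells of a common
partition. We may thus assume that each $f_j$ is the indicator of a cell of one
partition $(X_1,\dots,X_k)$. Give $j$ the color $i$ if this cell is $X_i$, let $m_i$
be the number of indices of color $i$, and put $\alpha_i:=\nu X_i$.

By~\eqref{eq:Dir}, the left-hand side is $\prod_i\langle\alpha_i\rangle_{m_i}$. On
the right-hand side, a cycle contributes $\alpha_i$ if all its elements have color
$i$, and $0$ if it contains two colors. Only permutations preserving each color
class remain, so the sum equals
$\prod_i\sum_{\pi\in\mfS_{m_i}}\alpha_i^{\#\pi}$. By~\eqref{eq:Cycles} this is again
$\prod_i\langle\alpha_i\rangle_{m_i}$.
\end{proof}

\subsection{The characteristic functional}

\begin{thm}\label{t:Main}
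Let $X$ be a Polish space, $f\colon X\to\R$ a bounded Borel function, and $t\in\R$.
\begin{enumerate}
\item[(i)] One has the absolutely convergent expansion
\[
\widehat{\DF_\nu}(tf)=\sum_{n=0}^\infty\frac{(\imu t)^n}{\langle\beta\rangle_n}\,
Z_n(\nu f,\dots,\nu f^n).
\]
\item[(ii)] The map $\nu\mapsto\DF_\nu$, from non-zero finite non-negative measures on
$X$ to $\msP(\msP(X))$, is continuous for the narrow topologies.
\item[(iii)] Let $(\bX_h)_h$ be a sequence of partitions, each refining the previous
one, whose cells generate the Borel $\sigma$-algebra. Let $\msF_h$ be the
$\sigma$-algebra generated by $\ev^{\bX_h}$, let $\ba_h:=\ev^{\bX_h}\nu$, and let
$\bs_h$ list the $\sigma$-averages of $f$ over the cells of $\bX_h$, with value $0$ on
null cells. Then
\[
M_h:=\bs_h\cdot\ev^{\bX_h}=\mathbb E_{\DF_\nu}[f^*\mid\msF_h]
\]
is a martingale converging to $f^*$ almost surely and in $L^1(\DF_\nu)$, and
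\[
\int e^{\imu tM_h}\diff\DF_\nu=\widehat{D_{\ba_h}}(t\bs_h)
\longrightarrow\widehat{\DF_\nu}(tf).
\]
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Characteristic functional.}
With $f_1=\dots=f_n=f$, formulas~\eqref{eq:Mom} and~\eqref{eq:Z} give
\[
\frac1{n!}\int(f^*)^n\diff\DF_\nu
=\frac{Z_n(\nu f,\dots,\nu f^n)}{\langle\beta\rangle_n}.
\]
Since $|f^*|\le\|f\|$, the exponential series of $\imu tf^*$ converges absolutely and
uniformly. Integrating it term by term proves~(i).

\medskip
\emph{Continuity.}
Let $d$ be a metric for $X$ and $(x_j)_j$ a dense sequence. By the triangle
inequality, the functions $\min\{1,d(\cdot,x_j)\}$ are determining on $X$. Enumerate
their finite products as $p_1,p_2,\dots$. Lemma~\ref{l:Conv} with $Y=X$ says that
$(p_j^*)_j$ is determining on $\msP(X)$. By~\eqref{eq:Mom}, the $\DF_\nu$-integral of
any finite product of the $p_j^*$ is a narrowly continuous function of $\nu\neq0$.
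Lemma~\ref{l:Conv} with $Y=\msP(X)$ now proves~(ii).

\medskip
\emph{Martingale approximation.}
Let $\bar f_h$ be the function with values $\bs_h$ on the cells of $\bX_h$, so that
$M_h=\bar f_h^{\,*}$. Apply~\eqref{eq:Mom} with $f_1=f-\bar f_h$ and with
$f_2,\dots,f_n$ indicators of cells of $\bX_h$. In every summand, the cycle containing
$1$ contributes the $\nu$-integral of $f-\bar f_h$ over $X$, over a cell, or over the
empty set. This is zero in each case. Thus $f^*-M_h$ is orthogonal to all polynomials
in $\ev^{\bX_h}$. As this vector is bounded, these polynomials are dense in
$L^2(\msF_h)$ by Weierstrass' theorem. Hence
$M_h=\mathbb E_{\DF_\nu}[f^*\mid\msF_h]$, a bounded martingale since the $\msF_h$
increase.

For any bounded Borel $g$, the case $n=1$ of~\eqref{eq:Mom} gives
\begin{equation}\label{eq:L1}
\big|\widehat{\DF_\nu}(f)-\widehat{\DF_\nu}(g)\big|
\le\int|f^*-g^*|\diff\DF_\nu\le\int|f-g|^*\diff\DF_\nu=\sigma|f-g| .
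\end{equation}
Martingale convergence on $(X,\sigma)$ yields $\sigma|f-\bar f_h|\to0$. Therefore
$M_h\to f^*$ in $L^1$, hence also almost surely, and
$\widehat{\DF_\nu}(t\bar f_h)\to\widehat{\DF_\nu}(tf)$. By the definition of
$\DF_\nu$, we have $\widehat{\DF_\nu}(t\bar f_h)=\widehat{D_{\ba_h}}(t\bs_h)$.
\end{proof}

\begin{rem}
Partitions as in~(iii) always exist: let $\bX_h$ be generated by the first $h$ sets of
a countable base. The martingale assertion of~\cite[Thm.~1.1]{DS} is established there
in the form $\widehat{D_{\ba_h}}(\bs_h)\to\widehat{\DF_\nu}(f)$, where $\bs_h$ lists
the values of simple functions tending to $f$ boundedly and pointwise. By dominated
convergence, \eqref{eq:L1} covers every such approximation as well.
\end{rem}

The asymptotics of~\cite{ST} and~\cite[Cor.~3.13]{DS} follow in the same way. Set
$\DF^\beta_\sigma:=\DF_{\beta\sigma}$ for $0<\beta<\infty$, let $\DF^0_\sigma$ be the
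law of $\delta_x$ when $x$ has law $\sigma$, and set
$\DF^\infty_\sigma:=\delta_\sigma$.

\begin{cor}[Asymptotics]\label{c:Asympt}
The map $(\beta,\sigma)\mapsto\DF^\beta_\sigma$ is narrowly continuous on
$[0,\infty]\times\msP(X)$.
\end{cor}

\begin{proof}
For $n\geq1$ and $0<\beta<\infty$, formula~\eqref{eq:Mom} reads
\[
\int f_1^*\cdots f_n^*\diff\DF^\beta_\sigma
=\sum_{\pi\in\mfS_n}\frac{\beta^{\#\pi}}{\langle\beta\rangle_n}
\prod_{c\in\pi}\sigma\Big(\prod_{j\in c}f_j\Big).
\]
The weights $\beta^{\#\pi}/\langle\beta\rangle_n$ extend continuously to
$[0,\infty]$. At $0$ they give the uniform distribution on the $n$-cycles, and at
$\infty$ the unit mass at the identity. The sum then equals $\sigma(f_1\cdots f_n)$,
respectively $\sigma f_1\cdots\sigma f_n$, so the formula holds at both endpoints too.
For $f_j\in\Cb(X)$ it is continuous in $(\beta,\sigma)$, and we conclude as in
Theorem~\ref{t:Main}(ii).
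\end{proof}

\begin{rem}
In particular, $\{\DF_{\beta\sigma}:\beta>0,\ \sigma\in K\}$ is relatively compact for
every compact $K\subseteq\msP(X)$; cf.~\cite[Thm.~3.1]{ST}. The corollary also shows
that $\nu=0$, for which $\DF_\nu$ is undefined, cannot be included in
Theorem~\ref{t:Main}(ii) unless $X$ is a point, since $\DF^0_\sigma$ depends
on~$\sigma$.
\end{rem}

\section{Appendix}

\begin{lem}\label{l:Conv}
Let $(g_j)_j$ be a determining sequence on a topological space $Y$. Let $\mu$ be a
Borel probability measure on $Y$ and $(\mu_\gamma)_\gamma$ a net of such measures. If
$\mu_\gamma p\to\mu p$ for every finite product $p$ of the $g_j$, repetitions allowed,
then $\mu_\gamma\to\mu$ narrowly.
\end{lem}

\begin{proof}
Fix $u\in\Cb(Y)$ and put
\[
u_m(y):=\inf_{z\in Y}\Big\{u(z)+m\max_{j\le m}|g_j(y)-g_j(z)|\Big\},
\qquad\text{so that}\quad -\|u\|\le u_m\le u .
\]
Given $y$, let $z_m$ attain the infimum up to $1/m$. Then
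$|g_j(y)-g_j(z_m)|\le(2\|u\|+1)/m$ for $j\le m$, whence $z_m\to y$. Since
$u(z_m)-1/m\le u_m(y)\le u(y)$, it follows that $u_m\to u$ pointwise.

Each $u_m$ is a Lipschitz function on $\R^m$ composed with the bounded map
$(g_1,\dots,g_m)$. By Weierstrass' theorem it is a uniform limit of polynomials in the
$g_j$, and so
\[
\liminf_\gamma\mu_\gamma u\ \ge\ \lim_\gamma\mu_\gamma u_m=\mu u_m .
\]
Letting $m\to\infty$ gives $\liminf_\gamma\mu_\gamma u\ge\mu u$ by dominated
convergence. The same inequality for $-u$ completes the proof.
\end{proof}

\end{document}
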